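\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\BBB}{\mathscr{B}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\JJJ}{\mathscr{J}}
\newcommand{\NNN}{\mathscr{N}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\nvol}{\widehat{\operatorname{vol}}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dlog}{\operatorname{dlog}}

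\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{case}[subsection]{}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{assumption}[subsection]{Assumption}
\newtheorem{construction}[subsection]{Construction}
\renewcommand\labelenumi{{\rm (\roman{enumi})}}

\title[Singularities with few divisors of minimal discrepancy]
{Boundedness of singularities with few divisors of minimal discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound, in every dimension, the index and the local volume of a log
terminal singularity whose minimal log discrepancy is at most one, in terms of
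the number of divisors computing it and the $\alpha$-invariant of one of them.
\end{abstract}
\maketitle

\section{Introduction}
The ground field is $\CC$. Let $(X\ni o)$ be a klt singularity at a closed
point. We write $A_X(E)$ for the log discrepancy of a prime divisor $E$ over
$X$, and $\mld(X\ni o)$ for its minimum over divisors with center $o$.
The \textit{local volume} $\nvol(X\ni o)$ is the infimum of
$A_X(w)^{\dim X}\operatorname{vol}(w)$ over valuations $w$ centered at $o$.
The \textit{$\alpha$-invariant} of a divisor $E$ with center $o$ is
\[
\alpha(E):=\inf_{0\ne f\in\mathfrak m_o}\lct_o(X;f)\cdot\ord_E(f).
\]
It is the local counterpart of Tian's invariant of a Fano variety.

\begin{theorem}\label{main}
Given positive integers $n$, $k$ and a real number $\alpha>0$, there is a
constant $c>0$ with the following property. Let $(X\ni o)$ be an
$n$-dimensional klt singularity with $\mld(X\ni o)\le 1$. Assume that at most
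$k$ prime divisors compute $\mld(X\ni o)$ and that one of them has
$\alpha$-invariant at least $\alpha$. Then $\nvol(X\ni o)\ge c$.
\end{theorem}

The singularity need not be isolated or carry a torus action, and the divisor
need not give a plt or log canonical blowup. No bound on the multiplicity of $X$
or of its index one cover is assumed.

Neither $k$ nor $\alpha$ can be omitted. The Du Val point $\mathrm{A}_{2j-1}$
has a crepant divisor with $\alpha$-invariant $1/2$. The minimal log
discrepancy $(j+1)/(2j+1)$ of the point $\frac1{2j+1}(1,j)$ is computed by a
single divisor. In both series the local volume tends to zero.

The index of $K_X$ is at most $n^n/\nvol(X\ni o)$ by \cite{XZ1}, and a lower
bound for the local volume bounds the embedding dimension by \cite{XZ3}.
Following Prokhorov \cite{Pro}, we call a canonical singularity
\textit{essentially canonical} if some crepant divisor has center $o$. Thus we
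obtain the following.

\begin{corollary}\label{cor-index}
Essentially canonical singularities of dimension $n$ having at most $k$
crepant divisors with center $o$, one of them of $\alpha$-invariant at least
$\alpha$, have bounded index and bounded embedding dimension.
\end{corollary}

\begin{corollary}\label{cor-gap}
Under the assumptions of Theorem~\textup{\ref{main}}, the number
$\mld(X\ni o)$ belongs to a finite set depending only on $n$, $k$, $\alpha$.
In particular, it is either $1$ or at most $1-\delta$, where
$\delta=\delta(n,k,\alpha)>0$.
\end{corollary}

Conjectures of Shokurov predict that the bound for the index in
Corollary~\ref{cor-index} and the gap $\delta$ in Corollary~\ref{cor-gap} can be
chosen to depend on $n$ alone. We do not prove these conjectures: our constants
depend on $k$ and $\alpha$, and they are not effective.

In dimension three the index is at most $6$ by Kawakita \cite{Kaw}, and
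Prokhorov \cite{Pro} showed that all six values occur. The threefold gap
theorem is due to Jiang \cite{Jia}. He also reduced the gap problem, in any
dimension, to singularities having only one exceptional divisor of log
discrepancy at most $1$ (see also \cite{HL}). These satisfy our first assumption
with $k=1$. In higher dimension, results of this kind are known for special
classes, such as toric \cite{Bor,Amb}, quotient \cite{NS1}, and exceptional
\cite{HLS} singularities. Without the klt condition the index is unbounded
already for threefolds with $\mld=1$ \cite{NS2}.

The closest general results are the recent preprints \cite{O1,O2} on bounded
klt complements. They construct divisors of very small log discrepancy, so a
valuation can be replaced there with a bounded multiple. We have to construct
divisors of log discrepancy at most $A_X(E)$, and no such loss is allowed.

For toric singularities Theorem~\ref{main} amounts to Minkowski's convex body
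theorem. In general we cut $X$ by functions of low degree and show that the
fibers converge to a log Calabi--Yau variety over a field of Laurent series.
This variety has infinitely many crepant divisors, and they can be lifted to
$X$. Separating directions according to the degrees of functions is an idea
used in \cite{O1}, and the passage to birationally bounded subvarieties comes
from Birkar \cite{Bir}. We also adapt the Diophantine argument of Borisov
\cite{Bor} and Siu's iteration \cite{Siu}. No result of \cite{O1,O2} is used.

Sect.~\ref{s-prel} fixes the notation. In Sect.~\ref{s-cone} we estimate the
Hilbert function of $X$ and introduce the scale $m$ that governs the proof.
Sect.~\ref{s-lift} contains a form of Hensel's lemma that does not depend on
the embedding dimension. The case of bounded $m$ is settled in
Sect.~\ref{s-bounded}. The fibers and their limit are studied in
Sect.~\ref{s-fibers} and~\ref{s-limit}, and the proof is completed in
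Sect.~\ref{s-end}.

\section{Valuations and differential forms}\label{s-prel}
We use the standard notation of the minimal model program, and \cite{Laz} for
multiplier ideals. For schemes over a complete discrete valuation ring of
residue characteristic zero, the relative Kawamata--Viehweg vanishing theorem,
and hence Skoda's theorem, hold by \cite{Mur}. The MMP for klt pairs with big
boundary is available there by \cite{LM}.

\begin{case}\label{orders}
\textbf{Orders of forms} (cf. \cite{MN}). Let $K$ be a field of characteristic
zero, either trivially valued or of the form $k((t))$ with $\ord t=1$. A
valuation $w$ of a function field over $K$, extending that of $K$, is
\textit{divisorial} if it is proportional to the order along a prime divisor on
a normal model over the valuation ring of $K$. For a relative $p$-form
$\Theta$, let $w(\Theta)$ be its order with respect to the $\OOO_w$-lattice
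generated by the forms $\dlog a_1\wedge\dots\wedge\dlog a_p$. For a tuple
$x=(x_1,\dots,x_p)$ we put $dx=dx_1\wedge\dots\wedge dx_p$.
The following facts are used throughout.
\begin{enumerate}
\item
One has $w(df)\ge w(f)$ and $w(\Theta\wedge\Theta')\ge w(\Theta)+w(\Theta')$.
The order can be computed in any intermediate field over which $\Theta$ is
defined, and orders of top forms are additive in towers. An extension of $K$
can only increase the order. If it preserves the order of a top form, then it
preserves the lattice, and hence all orders.
\item
Over $\CC$, the order of a generator of $\OOO_X(K_X)$ is $A_X(w)$. Over
$k((t))$, let $w$ be a component of multiplicity $e$ of the special fiber of a
regular model $\WW$. Then a top form $\Theta$, as a section of
$\omega_{\WW/k[[t]]}$, has order $e\,w(\Theta)+e-1$ along it.
\item
If $x$ is a transcendence basis with $w(x_j)\ge0$, then $\partial/\partial x_j$
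decreases $w$ by at most $w(dx)$. So a polynomial in $x$ of degree $\delta$ with
a coefficient of order $0$ has value at most $\delta\,w(dx)$. Moreover,
Taylor's formula extends any substitution $x\mapsto x+\varepsilon$ with
$\ord\varepsilon_j>w(dx)$ to a valuation-preserving embedding of the field.
\item
Consider an embedding of $K(x)$ in $\Lambda((t^{1/e}))$, where $\Lambda/k$ is
finitely generated and the $x_j$ have integral images. Assume that a Jacobian
minor of these images with respect to derivations of $\Lambda/k$ has finite
order $\rho$. By Newton's method, a change of the images in order greater than
$2\rho$ does not change the induced valuation $w$. Truncating them, we see that
$w$ is divisorial, and $w(dx)\le\rho$.
\end{enumerate}
\end{case}

\begin{assumption}\label{sequence}
Suppose that Theorem~\ref{main} fails. Then there is a sequence
$(X_i\ni o_i,E_i)$ satisfying its hypotheses, with $\alpha(E_i)\ge\alpha$ and
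$\nvol(X_i\ni o_i)\to0$. We fix a non-principal ultrafilter on the set of
indices and usually omit $i$. Limits, the symbols $O(\cdot)$ and $o(\cdot)$, and
all assertions about members of the sequence refer to this ultrafilter.
The letters $C$ and $c$ stand for positive constants independent of $i$, which
may change from line to line.
\end{assumption}

\begin{notation}
Put $A:=A_X(E)\le1$. Let $r$ be the index of $K_X$. Shrink $X$ to an affine
neighborhood of $o$, and let $X^\sharp=\Spec R\to X$ be the index one cover,
with cyclic group $G$. A generator $\omega$ of $\OOO(K_{X^\sharp})$ can be
chosen to be an eigenvector with faithful character. By \cite{XZ1},
\begin{equation}\label{degree}
r\,\nvol(X\ni o)=\nvol(X^\sharp\ni o^\sharp)\le n^n.
\end{equation}
Let $v$ be the minimum of the extensions of $\ord_E$ to $R$. All the
extensions agree on eigenfunctions and on eigenforms. Put
\[
\hh(T):=\dim R/\{f : v(f)\ge T\}.
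\]
\end{notation}

\begin{lemma}\label{compare}
There is a valuation $v_0$ on $X^\sharp$ with $A_{X^\sharp}(v_0)=1$,
proportional to the order along the exceptional divisor of a plt blowup, such
that:
\begin{enumerate}
\item $\operatorname{vol}(v_0)$ is comparable with $\nvol(X^\sharp\ni o^\sharp)$;
\item $\lct(f)\,v_0(f)\ge c$ for functions vanishing at the distinguished point,
both on $X^\sharp$ and on $X_0:=\Spec\gr_{v_0}R$;
\item $c\,v_0\le v\le C\,v_0$ on $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The minimizer of the normalized volume has a finitely generated graded ring.
Its spectrum is klt, and the grading valuation is again a minimizer
\cite{XZ2,LX}. A minimizer $w$ satisfies $\lct(f)\,w(f)\ge c(n)A(w)$ by the
uniform Izumi inequality of \cite{Zhu}. A small rational perturbation has the
same graded ring and defines a plt blowup \cite{LX}. This gives (i) and (ii).

Now $v(f)\le A/\lct(f)\le Cv_0(f)$. If $f$ is an eigenfunction, then $f^r$ is a
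function on $X$, so $v(f)\ge\alpha/\lct(f)\ge\alpha\,v_0(f)$. For any $f$ and
$g\in G$ we have $v_0(gf)\ge c/\lct(f)\ge c\,v_0(f)$. Hence the same bound holds
for the eigencomponents of $f$, and (iii) follows.
\end{proof}

\begin{construction}\label{twist}
Put $K=\CC((t))$ and $O=\CC[[t]]$. For $h\in G$, let $R_h$ be the $O$-span of
the products $ft^j$, where $j\in\frac1r\ZZ_{\ge0}$ and $f$ is an eigenfunction
with $h^*f=e^{-2\pi\sqrt{-1}j}f$. This is the ring of invariants of a finite
group acting on $R\otimes O[t^{1/r}]$. So it is Cohen--Macaulay, and its relative
dualizing module is spanned by the invariant forms $ft^{j-1}\omega$ with $j>0$.
The generic fiber $X_h:=\Spec R_h[1/t]$ is a twisted form of $X^\sharp_K$, and
it is finite over $X_K$.

Let $g\in G$ be the element acting on each eigenfunction $f$ by
$e^{2\pi\sqrt{-1}v(f)}$. The products $ft^j$ with $j+v(f)\in\ZZ_{\ge0}$ span over
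$\CC$ the coordinate ring of a normal variety $\XX$. Indeed, this ring is the
normalization of the extended Rees algebra of $E$ in a finite field extension,
and the latter algebra is finitely generated because $A\le1$ \cite{BCHM}.
The fiber $\{t=0\}=\Spec\gr_vR$ is reduced, and $G$ permutes its components
transitively. Fix one component. It defines a divisorial valuation $\tilde v$ of
$K(X_g)$ with uniformizer $t$, and $\tilde v(\omega)=A$.
\end{construction}

\begin{lemma}\label{forms}
For any $f_1,\dots,f_p\in R$ with $df\ne0$ there are eigencomponents $y_j$ of
$f_j$ such that $v(dy)\le1+C\,v_0(df)$.
\end{lemma}
\begin{proof}
The form $t^{1-A}\omega\wedge\dlog t$ has neither zeros nor poles on $\XX$.
A divisor $u$ over $\XX$ with $u(t)>0$ is centered over $o$. So its log
discrepancy is at least $A_X(u|_X)+(1-A)u(t)>0$. Outside $t=0$ the variety $\XX$
is an \'etale quotient of $X^\sharp\times\CC^*$. Thus $\XX$ is klt.

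Let $y$ be a tuple of eigencomponents with $dy\ne0$, and put $\lambda=v(dy)$.
The form $t^{1-\lambda}dy\wedge\dlog t$ is regular in codimension one on $\XX$.
Such forms on a klt variety extend regularly to resolutions
\cite[Theorem~1.4]{GKKP}. By Lemma~\ref{compare}, the Gauss extension of $v_0$ in
which $t$ has weight $c$ has a center on $\XX$. Therefore
$v_0(dy)\ge c(\lambda-1)$. It remains to note that $df$ is the sum of these
forms $dy$.
\end{proof}

\section{Functions of low degree}\label{s-cone}
In this section we prove the following.

\begin{proposition}\label{hilbert}
There is a sequence of positive integers $m$ with the following properties.
\begin{enumerate}
\item
There are eigenfunctions $z_1,\dots,z_n$ with $v(dz)=O(m)$.
\item
If $m$ is bounded, then $r\to\infty$ and $\hh(T)$ is bounded for each fixed $T$.
\item
If $m\to\infty$, then there are $q<n$, integers $T\to\infty$ with $T=o(m)$, and
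eigenfunctions $y_1,\dots,y_q$ such that $v(dy)\le T$ and
\[
\hh(\ell m)\le C\ell^n(m/T)^q\,\hh(T)\qquad\text{for all }\ell\ge1.
\]
\end{enumerate}
\end{proposition}

\begin{construction}
The variety $X_0$ is an orbifold cone over a log Fano pair with standard
coefficients. Let $S_0=X_0\cup S_\infty$ be the projective cone. By
\cite[Theorem~1.7]{Bir} there are $N=N(n)$ and a homogeneous function $s$ on
$X_0$ with $v_0(s)=N$ such that $(S_0,B)$ is lc, where
\[
B=B_0+S_\infty,\qquad B_0=\tfrac1N\overline{\dv(s)}.
\]
The divisor $NB$ is the polar divisor of an $N$-canonical form $\Omega$ without
zeros. Write $a(u)$ for log discrepancies of $(S_0,B)$. Define $A_0$ by
$B_0\sim_\QQ A_0S_\infty$ and put $H=B_0+A_0S_\infty$. Then $H$ is ample and
$H^n=2^n\operatorname{vol}(v_0)$. For every divisor $u$ over $S_0$ we have
\begin{equation}\label{alpha-cone}
u(D)\le C\bigl(a(u)+u(H)\bigr)\qquad\text{whenever }0\le D\sim_\QQ H.
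\end{equation}
Indeed, write $D=D'+jS_\infty$ with $S_\infty\not\subset\Supp D'$. Then
$j\le2A_0$, and the $\CC^*$-action degenerates $D'$ to the cone over
$D'\cap S_\infty$. So $(S_0,S_\infty+cD')$ is lc by Lemma~\ref{compare}(ii) and
semicontinuity.

Put $L(T)=H^0(S_0,\lfloor TH\rfloor)\subset\CC(S_0)$. Let $m$ be the least
positive integer such that $L(m)$ contains a transcendence basis, and put
$P=mH$. The lower bound for the degree of a non-degenerate projective variety
gives
\begin{equation}\label{upper}
P^n\ge1,\qquad \dim L(\ell m)\le(n+1)\ell^nP^n\quad(\ell\ge1).
\end{equation}

Let $S\to S_0$ be a sufficiently high log resolution and let $B_S$ be the crepant
pull-back of $B$. We keep the letters $H$ and $P$ for their pull-backs. Since the
coefficients of $B$ are multiples of $1/N$ and $\Supp H\subset\Supp B$, we have
\begin{equation}\label{rounding}
H^0(S,\lceil TH-B_S\rceil)\subset L(NT).
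\end{equation}
As $-B_S\sim_\QQ K_S$, the left hand side is an adjoint linear system.
\end{construction}

Until the end of Lemma~\ref{count} we assume that $m\to\infty$.

\begin{case}
\textbf{Successive minima.} For a very general point $x$, let $Z_\sigma(x)$ be
the intersection of the supports of all effective $D\sim_\QQ P$ with
$\mult_xD>\sigma$. Put
$\epsilon_j=\inf\{\sigma:\operatorname{codim}_xZ_\sigma(x)<j\}$, so that
$\epsilon_1\ge\dots\ge\epsilon_n\ge1$. We use two known facts. First,
$P^n\le n!\,\epsilon_1\cdots\epsilon_n$ \cite{AI}. Second, if $F$ is a component
of $Z_\sigma(x)$ through $x$, then
\begin{equation}\label{diff}
\mult_FD\ge\mult_xD-\sigma
\end{equation}
for every effective $D\sim_\QQ P$ \cite[Lemma~1.3]{Nak}.

By Nadel vanishing and \eqref{rounding}, the space $L(Cm/\epsilon_n)$ defines a
birational map. Hence $L(Cm)$ does, and $\epsilon_n$ is bounded by the
minimality of $m$. Let $q<n$ be the number of unbounded $\epsilon_j$, and put
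$d=n-q$. If $q=0$, then $P^n$ is bounded. In the next four lemmas $q>0$.
\end{case}

\begin{lemma}\label{fibration}
There is a rational fibration of $S$ whose very general fiber $F\ni x$ is a
$d$-dimensional component of $Z_{\epsilon_q/2}(x)$. Moreover, $P^d\cdot F\le C$.
\end{lemma}
\begin{proof}
Put $\sigma=\epsilon_{q+1}+1$ and let $F_x$ be a $d$-dimensional component of
$Z_\sigma(x)$ through $x$. It is also a component of $Z_{\epsilon_q/2}(x)$.
For very general $x'\in F_x$, the inequality \eqref{diff} gives
$Z_\sigma(x')\subset Z_{3\sigma}(x)$. Near $x'$ the latter set equals $F_x$. So
$F_{x'}=F_x$, and the $F_x$ are fibers of a rational map.

Choose $D_1,\dots,D_q\sim_\QQ P$ meeting properly at $x$, with
$\mult_xD_j>\epsilon_j/2$. Then $\mult_FD_j\ge\epsilon_j/3$. B\'ezout's inequality
gives
\[
3^{-q}\epsilon_1\cdots\epsilon_q\,(P^d\cdot F)\le P^n\le n!\,\epsilon_1\cdots\epsilon_n.
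\qedhere
\]
\end{proof}

We may assume that the fibration is a morphism on $S$. We write $a(u)$ also for
log discrepancies of $(F,B_S|_F)$. The next lemma improves \eqref{alpha-cone} on
$F$: the coefficient of $a(u)$ is smaller by the factor $m$.

\begin{lemma}\label{alpha-fiber}
For every divisor $u$ over $F$ and every effective $D\sim_\QQ P|_F$ we have
$a(u)+u(P)>0$ and $u(D)\le C\bigl(a(u)+u(P)\bigr)$.
\end{lemma}
\begin{proof}
Take a transcendence basis $x_1,\dots,x_n\in L(m)$, with polar divisor $M\le P$,
and a primitive element $x_0\in L(Cm)$. They map $F$ birationally to a variety of
bounded degree. The function $\Phi=(dx)^{\otimes N}/\Omega$ lies in $L(Cm)$.

Choose polynomials $p_1,\dots,p_q$ in $x_1,\dots,x_n$ of bounded degree cutting
out $F$ at its generic point. The normal bundle of $F$ is trivial, so the normal
derivatives of the $p_j$ are functions on $F$ with poles bounded by $CP|_F$.
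Therefore the form $\Omega_F$ induced by $\Omega$ is given by rational functions
of bounded degree. Consequently $F$ has a smooth model $\bar F$ with an snc
divisor $\Sigma$ supporting $\dv\Omega_F$, $\dv\Phi$ and $M$, such that these
data form a bounded family and $x_0,\dots,x_n$ define a morphism on $\bar F$.

Let $\Sigma_0$ be the sum of the components of $\Sigma$ with $a=0$. Let $u_0$ be
the monomial valuation of $(\bar F,\Sigma_0)$ to which $u$ retracts. Then
\begin{equation}\label{retract}
A_{\bar F}(u)-A_{\bar F}(u_0)=A_{\bar F,\Sigma_0}(u)\le Na(u).
\end{equation}
Divisors over $F$ with $a=0$ are toroidal for $(F,B_S|_F)$, so they are
restrictions of horizontal lc places of $(S,B_S)$. At such a place the order of
$\frac1N\dv\Phi+(n+1)M$ is a log discrepancy over $\PP^n$, so it is at least
$1$. By linearity and \eqref{alpha-cone},
\begin{equation}\label{lc-place}
A_{\bar F}(u_0)\le\tfrac1Nu_0(\Phi)+(n+1)u_0(M)\le C\,u_0(P).
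\end{equation}

Let $\bar D$ be an effective $\QQ$-divisor of bounded degree on $\bar F$. Then
\begin{equation}\label{izumi}
u(\bar D)\le C\,A_{\bar F}(u),\qquad u(\bar D)\le u_0(\bar D)+C\,a(u).
\end{equation}
The first inequality holds because $\bar D$ has bounded multiplicities. For the
second, take a finite map $\bar F\to\PP^d$ of bounded degree which is \'etale at
the center of $u$ and sends the components of $\Sigma_0$ through this center to
coordinate hyperplanes. Since $u\ge u_0$ on effective divisors, we may replace
$\bar D$ with its image. From a polynomial of degree $\delta$ one extracts a
monomial of least $u_0$-weight in the equations of these hyperplanes by at most
$(d+1)\delta$ first order logarithmic operators. Each of them decreases $u$ by
at most $A_{\bar F,\Sigma_0}(u)$. This proves \eqref{izumi}.

Now let $\bar D$ and $\bar P$ be the images of $D$ and $P|_F$ on $\bar F$. They
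have bounded degree, and $u(D)-u(P)=u(\bar D)-u(\bar P)$. For general $D$ we have
$u(D)=u_0(D)=0$, so \eqref{izumi} gives $u(P)\ge u_0(P)-Ca(u)$. Together with
\eqref{retract} and \eqref{lc-place}, this yields
$A_{\bar F}(u)\le C(a(u)+u(P))$. For arbitrary $D$ it remains to use
$u(D)\le u(P)+CA_{\bar F}(u)$.
\end{proof}

Choose rational numbers $\mu\to0$ with $\mu\epsilon_q\to\infty$ and
$\mu m\to\infty$.

\begin{lemma}\label{functions}
The space $L(N\mu m)$ contains a transcendence basis $y_1,\dots,y_q$ of the
function field of the base of the fibration.
\end{lemma}
\begin{proof}
Functions in this space are constant on $F$, since the degrees of their polar
divisors on $\bar F$ tend to zero. Assume that they generate a field of
transcendence degree less than $q$. Take very general points $x$, $x'$ in one
irreducible fiber of the map defined by them. This fiber has dimension greater
than $d$, so $x\notin Z_{\epsilon_q/2}(x')$. Let $F\ni x$. By \eqref{diff},
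Lemma~\ref{fibration} and tie-breaking, there is an effective
$D\sim_\QQ\mu'P$ with $\mu'=o(\mu)$ such that $\mult_{x'}D\ge n$, and $(S,D)$ is
lc at the generic point of $F$ with a unique lc place $W$, whose center is $F$.

We apply Kawamata's subadjunction \cite{Kawa}. On a suitable model of $F$, the
discriminant of $W\to F$ defines log discrepancies $A_F(u)-u(\Delta)$. Here
$\mu'P-\Delta$ is $\QQ$-linearly equivalent to a nef divisor, and the image of
$\Delta$ on $F$ is effective. By the negativity lemma $\Delta\ge0$. As $P|_F$ is
big, $\Delta$ is dominated by an effective divisor $\QQ$-linearly equivalent to
$2\mu'P|_F$. By Lemma~\ref{alpha-fiber},
\[
a(u)+\mu u(P)-u(\Delta)>0\qquad\text{for all }u.
\]
Thus the boundary induced on $W$ by $B_S-\mu P+D$ is sub-klt.

On a log resolution put $\Gamma=\lceil\mu P-B_S-D\rceil$, with $B_S$ pulled back
crepantly. We have shown that $(\Gamma+W)|_W\ge0$, and $H^1(\Gamma)=0$ by
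vanishing. So the constant $1$ on $W$ lifts to a section of $\Gamma+W$. By
\eqref{rounding} it is an element of $L(N\mu m)$. It equals $1$ on $F$ and
vanishes at $x'$, a contradiction.
\end{proof}

\begin{lemma}\label{count}
We have $\dim L(C\mu m)\ge c\,\mu^qP^n$.
\end{lemma}
\begin{proof}
We may assume that the $y_l$ are morphisms to $\PP^1$ vanishing on $F$. Let
$S=Y_0\supset Y_1\supset\dots\supset Y_q=F$, where $Y_l$ is the component of
$\{y_1=\dots=y_l=0\}$ containing $F$. For large and divisible $j$, sections of
$jP$ have at least
\[
h^0(S,jP)/h^0(F,jP|_F)\ge c\,j^qP^n
\]
different lexicographic orders $\beta\in\ZZ^q$ along this flag. Put
$\theta=\mu/j$. It suffices to find, for each such $\beta$, a function in
$L(C\mu m)$ of order $\lfloor\theta\beta\rfloor$.

Let $D$ be the divisor of a section of order $\beta$. Put
\[
D^{(l)}=\theta D+\sum_{l'\le l}(\dv y_{l'}+N\mu P)\ge0.
\]
Let $D_l$ be the divisor on $Y_l$ obtained from $D^{(l)}$ by successively removing
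$Y_{l'}$ and restricting to it, for $l'=1,\dots,l$. Put $\nu=C\mu$ with $C$ large.
By descending induction we construct a function $f_l$ on $Y_l$ of order
$(\lfloor\theta\beta_{l+1}\rfloor,\dots,\lfloor\theta\beta_q\rfloor)$ such that
\[
u(f_l)+a(u)+\nu u(P)>u(D_l)\qquad\text{for all divisors $u$ over $Y_l$}.
\]
By Lemma~\ref{alpha-fiber} we can take $f_q=1$. Write the divisor induced by
$D^{(l)}$ on $Y_{l-1}$ as $D'+(\theta\beta_l+1)Y_l$, and put
$D''=D'+(\lfloor\theta\beta_l\rfloor+1)Y_l$. Then $\nu P-D''$ is nef and big,
because $Y_l$ is nef on $Y_{l-1}$. Hence
$H^1(\lceil\nu P-B_S-D''\rceil)=0$ on a log resolution of $Y_{l-1}$. So $f_l$ is
the leading coefficient of a function $f_{l-1}$ of order
$\lfloor\theta\beta_l\rfloor$ along $Y_l$ which satisfies the above inequality for
$D''$ at all other divisors of the resolution. Since $D''\ge D_{l-1}$ and
$\lfloor\theta\beta_l\rfloor+1>\theta\beta_l$, this function is as required.
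Finally, $f_0\in L(N\nu m)$ by \eqref{rounding}.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{hilbert}}]
For $T\ge1$, multiplication by $s^{\lceil T\rceil}$ embeds $L(T)$ in the part of
$\gr_{v_0}R$ of degree at most $CT$. Conversely, functions of degree at most $T$
lie in $L(T)$. By Lemma~\ref{compare},
\[
\dim L(T)\le\hh(CT),\qquad\hh(T)\le\dim L(CT).
\]
Suppose that $L(T)$ contains $p$ algebraically independent functions. Then
$\gr_{v_0}R$ contains $p$ algebraically independent homogeneous elements of
degree at most $CT$. Their lifts to $R$ satisfy $v_0(df)\le CT$, and
Lemma~\ref{forms} gives eigenfunctions with $v(dy)\le CT$. This proves (i).

If $m$ is bounded, then $H^n\ge m^{-n}$, and (ii) follows from \eqref{degree} and
\eqref{upper}. Assertion (iii) follows from \eqref{upper} and
Lemmas~\ref{functions} and~\ref{count}, with $T=\lceil C\mu m\rceil$. When $q=0$,
any $T\to\infty$ with $T=o(m)$ works.
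\end{proof}

\section{Lifting of approximate points}\label{s-lift}
\begin{assumption}\label{lift-setup}
Let $F$ be a complete discretely valued field of residue characteristic zero,
with ring of integers $O_F$ and an element $t$ of order $1$. By an extension of
$F$ we mean a field of the same kind with finitely generated residue field
extension. Let $\BBB$ be a flat finitely generated $O_F$-algebra whose generic
fiber $V$ is geometrically integral of dimension $d$. Let $\varpi\neq0$ be a
rational $d$-form on $V$. For a fractional ideal $\mathfrak a\subset\BBB[1/t]$, or
a set generating it, put
\[
\JJJ(\mathfrak a)=\{h : h\varpi\in H^0(\WW,\mathfrak a\cdot\omega_{\WW/O_F})\},
\]
where $\WW\to\Spec\BBB$ is a log resolution of $\mathfrak a$. Let
$\BBB\subset M_1\subset M_2\subset\cdots$ be $O_F$-modules, each contained in some
$t^{-b}\BBB$, with $M_jM_l\subset M_{j+l}$. We assume that for an integer
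$\kappa\ge1$, and after every extension of $F$,
\begin{equation}\label{hyp}
t\in\JJJ(\BBB),\qquad\JJJ(M_j)\subset t^{-\kappa}M_{j+1}.
\end{equation}
Put $L=(d+2)^2$. An \textit{approximate point of precision $N$} over an extension
$F'$ is an $O_F$-linear map $\chi\colon M_L\to t^{-\kappa}O_{F'}/t^NO_{F'}$ such
that $\chi(1)=1$ and $\chi(ff')\equiv\chi(f)\chi(f')\bmod t^{N-\kappa}$ for
$f\in M_j$, $f'\in M_l$, $j+l\le L$.
\end{assumption}

In this section constants depend only on $d$.

\begin{lemma}\label{exist}
For such a $\chi$ with $N\ge C\kappa$, there is a divisorial valuation $w$ of
$F'(V)$, non-negative on $\BBB$, with $w(f-\chi(f))\ge N/C$ for all
$f\in M_{d+1}$.
\end{lemma}
\begin{proof}
Work over $F'$. Let $\mathfrak a$ be generated by $t^N$ and the elements
$f-\chi(f)$ with $f\in M_{d+1}$. Assume that every vertical component $w$ of a log
resolution satisfies $(d+1)w(\mathfrak a)\le N':=\lfloor N/2\rfloor$. By
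\eqref{hyp} and Skoda's theorem,
\[
t^{N'+1}\in\JJJ(\mathfrak a^{d+1})=\mathfrak a\,\JJJ(\mathfrak a^d),\qquad
\JJJ(\mathfrak a^d)\subset t^{-(d+1)\kappa}M_{d(d+1)+1}.
\]
Applying $\chi$, we get $N'+1\ge N-C\kappa$. This is impossible when $N/\kappa$
is large.
\end{proof}

For $x_1,\dots,x_d\in M_1$, the function $J=dx/\varpi$ satisfies
$tJ\in\JJJ(M_d)$. So $J\in t^{-\kappa-1}M_{d+1}$.

\begin{proposition}\label{hensel}
Let $F'$ be the completion of $F(z_1,\dots,z_d)$ for the Gauss valuation, and let
$\chi$ be an approximate point over $F'$ of precision $N$. Assume that
\[
\chi(x_j)=c_j+t^{N_0}z_j,\qquad \chi(M_{d+1})\subset F+t^{N_1}O_{F'},\qquad
\ord\chi(J)\le\kappa,
\]
where $c_j\in F$, $N\ge CN_0$ and $N_0\ge N_1\ge C\kappa$. Then there is an
$F$-embedding $p\colon F(V)\to F'$ with $p(x_j)=c_j+t^{N_0}z_j$ and
$p(f)\equiv\chi(f)\bmod t^{N_1}$ for all $f\in M_{d+1}$.
\end{proposition}
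\begin{proof}
Put $x_j^0=c_j+t^{N_0}z_j$. The valuation of Lemma~\ref{exist} induces on $F(x)$
the same valuation as the embedding $x\mapsto x^0$. So its restriction to $F(V)$
is induced by an embedding $p$ in a finite Galois extension $F''$ of $F'$, with
$p(x)=x^0$. Modulo $t^{N_1}$ the values $\chi(f)$ lie in $F$. Hence $p$ and all
its conjugates over $F'$ satisfy the stated congruences. We must show that $p$
has no conjugate $p'\ne p$.

Assume that it has one, and work over $F''$. The points $p$, $p'$ of $V$ are
integral on $\BBB$. They lie over the generic point, so $V$ is smooth, $x$ is
\'etale and $\varpi$ is a generator there. Let $\OOO_\WW(-D)$ be the pull-back of
the fractional ideal $(x-x^0)$ to a log resolution. Let $W$ be the closure of the
exceptional divisor of the blowup of $p$. It maps birationally to
$\PP^{d-1}_{O_{F''}}$, and $-D|_W$ is the pull-back of $\OOO(1)$. By vanishing,
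\[
H^0\bigl(\WW,\omega_\WW(W-dD)\bigr)\longrightarrow H^0\bigl(W,\omega_W(-dD)\bigr)
\]
is surjective. Lift the generator of $\omega_{\PP^{d-1}}(d)$ to a form $h\varpi$.
Then $h(p)=J(p)$, $h(p')=0$, and $h\in t^{-d\kappa}\JJJ(M_d)$. By \eqref{hyp} and
the congruences, $\ord(h(p)-h(p'))\ge N_1-C\kappa$. This contradicts
$\ord J(p)\le\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{main}: bounded scale}\label{s-bounded}
\begin{proposition}
The sequence $m$ is unbounded.
\end{proposition}
\begin{proof}
Assume the contrary. By Proposition~\ref{hilbert}, $r\to\infty$ and there are
eigenfunctions $x_1,\dots,x_n$ with $v(dx)\le C$. Put $J=dx/\omega$. Fix large
integers $\kappa\ll N_1\ll N_0\ll N$ independent of $i$.

Since $\hh(N+1)$ is bounded, eigenfunctions with $v(f)<N+1$ have only boundedly
many characters. Let $\Xi$ consist of these characters and that of $\omega$.
By the pigeonhole principle there is $h\in G$, $h\ne1$, on which each character
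in $\Xi$ takes a value $e^{2\pi\sqrt{-1}u}$ with $|u|<1/(n+3)$. We write $u(f)$ and
$u(\omega)$ for these numbers. Since the character of $\omega$ is faithful,
$u(\omega)\ne0$. Replacing $h$ with $h^{-1}$ if needed, we may assume that
$u(\omega)<0$. The smallness of $u$ implies that $u$ is additive within $\Xi$ and
that $\sum u(x_j)-u(J)=u(\omega)$.

Let $F=\Lambda((t))$ be the completion of $K(X_g)$ at $\tilde v$. An eigenfunction
has an expansion $\gamma(f)\in t^{v(f)}O_F$. Put
\[
\BBB=M_j=R_{gh}\otimes O_F,\qquad\varpi=t^b\omega,
\]
where $0\le b<1$ is such that $\varpi$ is defined on $X_{gh}$. Then \eqref{hyp}
holds by~\ref{twist}, because $X^\sharp$ is canonical. Define
\[
\chi(ft^j)=t^{j+u(f)}\gamma(f)\bmod t^N
\]
if the character of $f$ lies in $\Xi$, and $\chi(ft^j)=0$ otherwise. The number
$j+u(f)+v(f)$ is an integer greater than $-1$. Eigenfunctions with character
outside $\Xi$ have $v\ge N+1$. Hence $\chi$ is a homomorphism $\BBB\to O_F/t^N$.

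Now modify $\gamma$ by a substitution as in~\ref{orders}(iii), so that the
multiples of the $x_j$ by least powers of $t$ lying in $\BBB$ take values
$c_j+t^{N_0}z_j$ with $c_j\in\Lambda[t]$. Proposition~\ref{hensel} gives a point
of $X_{gh}$ over $\Lambda(z)((t))$. Let $w$ be the corresponding valuation. It is
integer valued on $\CC(X)$. It is centered at $o$, because $u=0$ on invariant
functions. By~\ref{orders}(iv), it is divisorial and
\[
A_X(w|_X)\le w(dx)-w(J)\le v(dx)+\sum u(x_j)-v(J)-u(J)=A+u(\omega).
\]
This contradicts $A=\mld(X\ni o)$.
\end{proof}

\section{Fibers}\label{s-fibers}
From now on $m\to\infty$. We take $q$, $T$, $y$ from
Proposition~\ref{hilbert}(iii) and put $d=n-q\ge1$. Multiplying the $y_j$ by
powers $t^b$ with $0\le b<1$, we regard them as elements of $R_g$. Then
$\tilde v(dy)\le2T$.

\begin{construction}\label{fiber}
Choose compatible coefficient fields in the completions at $\tilde v$ of $K(y)$
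and $K(X_g)$. Write the second completion as $\Lambda_1((t))$. Let
$k_1\subset\Lambda_1$ be the algebraic closure in $\Lambda_1$ of the first
coefficient field. It has transcendence degree $q$ over $\CC$. Put
\[
k'=\bar k_1,\qquad\Lambda=\Lambda_1\otimes_{k_1}k',\qquad K'=k'((t)),\qquad O'=k'[[t]].
\]
Let $\BBB$ be the image of $R_g\otimes_OO'$ in $\Lambda[[t]]$. Its generic fiber
$V$ is a component of the fiber of $y$ over a point $y^0\in K'^q$ whose
coordinates are algebraically independent over $K$. So $V$ is geometrically
integral of dimension $d$ and has canonical singularities. The $t$-adic order is
a divisorial valuation of $K'(V)$, which we again call $\tilde v$. Put
\[
\varpi=t^{\tilde v(dy)-A}\,\omega/dy,\qquad
M(S)=\{f\in t^{-\lfloor S\rfloor}\BBB : \tilde v(f)\ge0\}.
\]
Then $\tilde v(\varpi)=0$. Let $\rr(S)$ be the dimension over $k'$ of the space of
residues of elements of $M(S)$.
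\end{construction}

\begin{lemma}\label{adjoint}
If a divisorial valuation $w$ of $K'(V)$ is non-negative on $\BBB$, then
\begin{equation}\label{weight}
w(\varpi)+A=w(\omega)\ge A_X(w|_X)\ge0.
\end{equation}
After every extension of $K'$ we have $t\in\JJJ(\BBB)\subset t^{-3T}\BBB$. In
particular, \eqref{hyp} holds for $M_j=\BBB$ with $\kappa=3T$. It also holds for
$M_j=M(j\ell m)$, $\ell\in\ZZ_{>0}$, with $\kappa=1$.
\end{lemma}
\begin{proof}
Formula \eqref{weight} follows from~\ref{orders}(i) and (ii). It gives
$w(t\varpi)\ge0$. Since $V$ is canonical, $t\in\JJJ(\BBB)$.

Let $Q$ be the Cohen--Macaulay ring $R_g\otimes O'$, or its base change.
Comparing the Koszul complex of $y-y^0$ with a free resolution of $\BBB$, we get a
homomorphism
\[
\omega_\BBB=\operatorname{Ext}^q_Q(\BBB,\omega_Q)\longrightarrow\omega_Q/(y-y^0)\omega_Q.
\]
At the generic point of $V$ it is exterior multiplication by $dy$. So any form
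regular on a resolution of $\Spec\BBB$ equals $\eta/dy$ with $\eta\in\omega_Q$.
By the description of $\omega_Q$ in~\ref{twist}, $\JJJ(\BBB)\subset t^{-3T}\BBB$.

Finally, $f\in\JJJ(M(S))$ implies $f\in t^{-S-3T}\BBB$ and $\tilde v(f)\ge-1$. The
last assertion follows, since $T=o(m)$.
\end{proof}

\begin{proposition}\label{rank}
There is a constant $C$ such that $\rr(\ell m)\le C\ell^d$ for each fixed integer
$\ell\ge1$.
\end{proposition}
\begin{proof}
Let $f_1,\dots,f_b\in M(\ell m)$ have independent residues, with $b$ independent of
$i$. Take a very general point of the chosen component of $\{t=0\}\subset\XX$.
Choose local coordinates $\zeta_1,\dots,\zeta_q\in k_1$ and $\xi_1,\dots,\xi_d$
there. Elements of $R_g$ expand in $O[[\zeta,\xi]]$, and the $y_j$ do not depend
on $\xi$. Truncate the coefficients of the $f_j$, which lie in $O'$, and
specialize them at $\zeta=0$. We get elements $f_j\in t^{-\ell m}R_g$ whose
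restrictions to $\zeta=0$ are integral. By the Wronskian criterion there is a set
$I$ of $b$ exponents of degree less than $b$ such that the coefficients of
$\xi^\gamma$, $\gamma\in I$, in these restrictions form a matrix invertible over
$O$. Using the action of $G$, we can do the same on every component of $\{t=0\}$.

There are $h=\hh(T)$ functions on $\XX$ lying in $t^{-T}R_g$ which are linearly
independent on $\{t=0\}$. So we can choose $h$ very general points of this fiber
and $O$-linear combinations $\lambda_1,\dots,\lambda_h$ of these functions such
that the expansion of $\lambda_a$ at the $a'$-th point has constant term
$\delta_{aa'}$.

Put $p=\lfloor\ell m/T\rfloor$, so that $p\ge b$. Define an $O$-linear map
\[
R_g\longrightarrow O^\sigma,\qquad\sigma=h\,b\binom{p+q}{q},
\]
as follows. Expand at the $a$-th point, divide by the unit $\lambda_a^{p+b}$, and
take the coefficients of $\zeta^\beta\xi^\gamma$ with $|\beta|\le p$ and
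$\gamma\in I$. Evaluate this map on the $\sigma$ elements
\[
(t^T\lambda_a)^{p+b}\,(y-y_{(a)})^\beta\,t^{\ell m}f_{j,a}.
\]
Here $y_{(a)}$ is the constant term of $y$, and $f_{j,a}$ is the specialization
of $f_j$, at the $a$-th point. The resulting matrix is block diagonal in $a$ and
block triangular in $|\beta|$. Since $\det(\partial y/\partial\zeta)$ has order at
most $2T$, its determinant has order at most $5\sigma\ell m$. So at least half of
its elementary divisors have order at most $10\ell m$.

On the other hand, the image of $R_g$ modulo $t^{11\ell m}$ is generated by
$\hh(11\ell m)$ elements. Thus $\sigma\le2\hh(11\ell m)$. By
Proposition~\ref{hilbert}(iii), $b\le C\ell^{n-q}$.
\end{proof}

\begin{proposition}\label{coord}
There are $x_1,\dots,x_d\in M(Cm)$ with $\tilde v(dx)\le d+1$.
\end{proposition}
\begin{proof}
Expand $dy$ in the differentials of the $n$ functions of
Proposition~\ref{hilbert}(i). Some coefficient has order at most $\tilde v(dy)$.
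The $d$ complementary functions give $x_1,\dots,x_d\in\BBB$ with
$\tilde v(dx)=O(m)$. We are going to improve this choice. Put
$J=t^{3T}dx/\varpi\in\BBB$ and $N=C'm$, with $C'$ large and fixed.

By Proposition~\ref{rank}, the image $\BBB_N$ of $\BBB$ in $\Lambda[[t]]/t^N$ is
generated as an $O'$-module by boundedly many elements. Consider the following
condition on a point $x'$ with coordinates in an algebraically closed valued
extension of $K'$:
\begin{quote}
there is an $O'$-algebra homomorphism from $\BBB_N$ to the integers modulo $t^N$
which sends $x$ to $x'$ and sends $J$ to an element of order $\tilde v(J)$.
\end{quote}
This is a first order formula of bounded length with parameters in $K'$.
By elimination of quantifiers for algebraically closed valued fields \cite{Rob},
its truth depends only on the orders of $P_l(x')$, for boundedly many polynomials
$P_l$ over $K'$ of bounded degree. The condition holds at the point
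$x\in\Lambda((t))^d$.

\begin{claim*}
There are rational functions $Q_1,\dots,Q_d$ over $K'$ of bounded degree, and a
point $x'$ over $\Lambda(z_1,\dots,z_d)((t))$ with $Q_j(x')=(1+tz_j)Q_j(x)$, at
which the $P_l$ and the function $dx/\dlog Q$ have the same orders as at $x$.
\end{claim*}

Indeed, the coefficients of the $P_l$ define points of a fixed affine space. Let
$Z$ be the smallest closed subvariety over $\CC$ containing them for almost all
$i$. By \cite{ADK}, after projective modifications of source and target, the
projection $\PP^d\times Z\to Z$ becomes toroidal. We can include in the toroidal
boundary the zeros of the $P_l$, the hyperplane at infinity and the exceptional
locus. For almost all $i$ our point lies outside the boundary. Near its
specialization the relative logarithmic differentials have a basis
$\dlog Q_1,\dots,\dlog Q_d$, taken from a finite list. The morphism is log smooth.
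So by Hensel's lemma the point can be moved within its fiber in such a way that
$Q_j$ is multiplied by $1+tz_j$, and every function invertible outside the
boundary is multiplied by a unit. This proves the claim.

The condition above holds at $x'$. Lemma~\ref{exist}, with $M_j=\BBB$, gives a
valuation $w$ with $w(x_j-x_j')\ge N/C$ and $w(J)=\tilde v(J)$. The Jacobian of
$x'$ with respect to $z$ has order
$\tilde v(dx)-\tilde v(\dlog Q)+d=O(m)$. If $C'$ is large,
then~\ref{orders}(iv) applies to the restriction of $w$ to $K'(V)$. By
\eqref{weight},
\[
-1\le w(\varpi)\le d-\tilde v(\dlog Q).
\]
Hence some $d$ of the numerators and denominators of the $Q_j$ form a tuple $Q'$
with $\tilde v(\dlog Q')\le d+1$. We may take these polynomials primitive over
$O'$. By~\ref{orders}(iii) they have orders $O(m)$. Dividing them by the
corresponding powers of $t$, we get the required functions.
\end{proof}

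\section{The limit variety}\label{s-limit}
\begin{construction}
Let $\mathbf k$ and $\boldsymbol\Lambda$ be the ultraproducts of the fields $k'$
and $\Lambda$, and put $\KK=\mathbf k((t))$. A sequence of elements of
$\Lambda((t))$ whose orders are bounded from below has a coefficientwise limit in
$\boldsymbol\Lambda((t))$. For real $\ell\ge1$, let $\bA_\ell$ be the $\KK$-span
of the limits of sequences in $M(\ell m)$. Put $\bA=\bigcup\bA_\ell$.

Linearly independent elements of $\bA_\ell$ can be replaced with combinations
having independent residues, and these come from $M((\ell+1)m)$. So
$\dim_\KK\bA_\ell\le C\ell^d$ by Proposition~\ref{rank}. Take $x$ from
Proposition~\ref{coord}. The derivations $\partial/\partial x_j$ pass to the limit,
so the limits of the $x_j$ are algebraically independent. By the growth estimate,
the fraction field of $\bA$ is finite over $\KK(x)$. Let $\bV$ be a smooth
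projective model of this field. It is geometrically integral, because $\KK$ is
algebraically closed in $\boldsymbol\Lambda((t))$.

By Lemma~\ref{adjoint}, the functions $J=dx/\varpi$ have a limit in $\bA$, and it is
non-zero. Thus we get a form $dx/J$ on $\bV$, again denoted by $\varpi$. For
$f_1,\dots,f_d\in\bA$ we have $df/\varpi\in\bA$, and this Jacobian is the limit of
the Jacobians of representatives.
\end{construction}

\begin{lemma}\label{lift}
Let $w$ be a divisorial valuation of $\KK(\bV)$ with value group $\frac1e\ZZ$.
Fix $\ell$ and finitely many non-zero elements of $\bA$, together with
representing sequences. Then there are divisorial valuations $p$ of $K'(V)$ with
values in $\frac1e\ZZ$ which agree with $w$ on these elements and satisfy
$p(M(\ell m))\ge-C$ and $p(\varpi)\le w(\varpi)$. The restriction $p|_X$ is
centered at $o$, and
\begin{equation}\label{chain}
A\le A_X(e\,p|_X)\le e\,p(\omega)\le e\bigl(w(\varpi)+A\bigr).
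\end{equation}
\end{lemma}
\begin{proof}
Increase $\ell$ so that it is an integer and $x$, $J$ and the chosen sequences lie
in $t^{-C}M(\ell m)$. Put $M_j=M(j\ell m)$. The completion at $w$ embeds in
$\mathbf l((t^{1/e}))$, where $\mathbf l/\mathbf k$ is finitely generated of
transcendence degree $d$. Choose $\kappa\ll N_1\ll N_0\ll N$, large in terms of $w$
and $\ell$. By~\ref{orders}(iii) we can modify the embedding so that
$x_j\mapsto c_j+t^{N_0}z_j$ with Laurent polynomials $c_j$.

Modulo elements of any fixed order, $M_L$ has boundedly many generators over
$O'$. So the restriction of our embedding to limits from $M_L$, taken modulo
$t^N$, is described by finitely many coefficients and relations. For almost all
$i$ it defines an approximate point of precision $N$. Proposition~\ref{hensel}
and~\ref{orders}(iv) now give $p$.

For $f\in\mathfrak m_o$ we have $(f/t)^m\in M(m)$, so $p(f)\ge1-C/m>0$. Hence
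$e\,p|_X$ is an integral multiple of the order along a divisor with center $o$.
Now \eqref{chain} follows from \eqref{weight}.
\end{proof}

For an arbitrary real valuation $w$ of $\KK(\bV)$ over $\KK$ and a top form
$\Theta$, put
\[
w(\Theta)=\sup_a w(\Theta/\dlog a),
\]
where $a$ runs over transcendence bases. This agrees with~\ref{orders} for
divisorial $w$. Suppose that $w$ is a limit of divisorial valuations $w_i$, in the
sense that values of generators of the field, of polynomials in them, and of their
Jacobians converge. Then $w(\varpi)\le\lim w_i(\varpi)$.

\begin{corollary}\label{canonical}
Let $\WW$ be a regular projective model of $\bV$ over $\mathbf k[[t]]$ on which the
special fiber and $\dv\varpi$ have snc support. Then $\dv\varpi=\NNN-\Delta$, where
$\NNN\ge0$, the divisor $\Delta$ is reduced and horizontal, and they have no common
component. Some component of the special fiber is not contained in $\NNN$.
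\end{corollary}
\begin{proof}
By \eqref{chain}, $e\,w(\varpi)>-eA\ge-e$ for every vertical component of every
model. By~\ref{orders}(ii), $\varpi$ has no vertical poles. A multiple horizontal
pole would produce a vertical one after blowups. So $\Delta$ is reduced.

Let $w$ be the limit of $\tilde v$. Then $w(\varpi)\le0$. Since $t$ is a
uniformizer for $w$, the center of $w$ lies on a single component of the special
fiber, and this component has multiplicity one. Writing $\varpi$ in a logarithmic
basis at this point, we see that it does not vanish along this component.
\end{proof}

Fix $\ell_0$ such that $\bA_{\ell_0}$ contains $x$ and generates $\KK(\bV)$. In the
rest of this section $u$ denotes a prime divisor over $\bV$, trivial on $\KK$.

\begin{lemma}\label{runge}
Let $\ell\ge\ell_0$ and $f\in\KK(\bV)$. Assume that $u(f\varpi)\ge u(\bA_\ell)$ for all
$u$, with strict inequality whenever $u(\bA_{\ell_0})=0$. Then $f\in\bA_{\ell'}$ for
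every $\ell'>\ell$.
\end{lemma}
\begin{proof}
For a valuation $w$ of $K'(V)$ non-negative on $\BBB$, put
$\delta_\ell(w)=-w(M(\ell m))$. Then $0\le\delta_\ell\le\ell m$.

Choose $\ell_1\ge\ell$ such that $\bA_{\ell_1}$ contains the Jacobians of elements
of $\bA_{\ell_0}$. The ideal of relations of the algebra $\KK[\bA_{\ell_1}]$ is
finitely generated. Representatives of its generators lie in $t^{N_i}M(\ell_2m)$ for
some fixed $\ell_2>\ell_1$ and some $N_i\to\infty$. Hence any sequence $w_i$ with
bounded $\delta_{\ell_2}$ converges to a semivaluation of $\KK[\bA_{\ell_1}]$.

Write $f=f_0/h$ in this algebra, with $h$ divisible by $J$. Choose representatives
and denote them by the same letters. Fix a rational $\varepsilon>0$ with
$\ell+\varepsilon\ell_2<\ell'$, and put
\[
\rho(w)=\max\{\delta_{\ell_2}(w),\,w(h)\},\qquad
\psi(w)=w(f\varpi)+\delta_\ell(w)+\varepsilon\delta_{\ell_2}(w).
\]

\begin{claim*}
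There are constants $c$, $C$ such that, for each fixed $b$ and almost all $i$,
every divisorial $w$ with $\rho(w)\le b$ satisfies $\psi(w)\ge c\rho(w)-C$.
\end{claim*}

Consider a sequence of such valuations $w_i$. If $w_i(\varpi)\to\infty$, there is
nothing to prove. Otherwise $w_i(dx)$ is bounded. By~\ref{orders}(iii) the limit $w$
is a valuation on $\KK[x]$, and hence on $\KK(\bV)$. On a log resolution, the
hypothesis says that $u(f\varpi)-u(\bA_\ell)\ge0$ and
$u(f\varpi)-u(\bA_\ell)-\varepsilon u(\bA_{\ell_0})>0$ for all horizontal components
$u$. Evaluating the spaces $\bA_\ell$ and $\bA_{\ell_0}$ on fixed bases, we get
\[
w(f\varpi)-w(\bA_\ell)\ge-C,\qquad
w(f\varpi)-w(\bA_\ell)-\varepsilon w(\bA_{\ell_0})\ge c\,w(h)-C,
\]
with constants independent of $w$. Since $w(\varpi)\le\lim w_i(\varpi)$, the claim
follows.

Given an integer $N>0$, choose an integer $b>\rho(\tilde v)$ with $cb-C\ge N$. Take
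a log resolution $\WW$ of $\Spec\BBB$ on which $\tilde v$ is a divisor. Assume that
it makes $M(\ell m)$, $M(\ell_2m)$, $(1,t^bM(\ell_2m))$ and $(h,t^b)$ invertible.
Let $D$ be the vertical $\QQ$-divisor with
$w(D)=\delta_\ell(w)+\varepsilon\delta_{\ell_2}(w)-N$. It is relatively nef, so the
sheaf $\FFF=\omega_{\WW/O'}(\lceil D\rceil)$ has $H^1(\FFF)=0$.

Let $U$ be the open subset of the special fiber where $t^bM(\ell_2m)$ and $t^b/h$
are regular. It contains the components with $\rho<b$ and is disjoint from those
with $\rho>b$. Near $U$ the form $f\varpi$ is a section of $\FFF[1/t]$. By the claim
it lies in $\FFF$ at the generic points of the components with $\rho=b$. So its class
in $\FFF[1/t]/\FFF$ is supported on the components with $\rho<b$. It extends by zero
to $\WW$, and then it lifts to a global section $f'\varpi$ of $\FFF[1/t]$.

By the claim, $w(f'\varpi)\ge-(\ell+\varepsilon\ell_2)m-C$ on all vertical components.
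Lemma~\ref{adjoint} gives $f'\in t^{-\lfloor\ell'm\rfloor}\BBB$. Moreover,
$\tilde v(f'-f)\ge N-1$. Thus $f$ lies in the closure of $\bA_{\ell'}$. This space is
finite-dimensional over $\KK$, hence closed.
\end{proof}

Choose $\bV$ so that $\bA_{\ell_0}$ defines a morphism, with polar divisor $H$, and so
that $H$ and $\dv\varpi=N_\bV-\Delta_\bV$ have snc support. Here $N_\bV$ and
$\Delta_\bV$ are the generic fibers of $\NNN$ and $\Delta$. Let $\Sigma$ be the reduced
sum of the components of $H$ not contained in $\Delta_\bV$. Put $D=N_\bV+\Sigma$.

\begin{proposition}\label{CY}
The divisor $D$ has numerical dimension zero.
\end{proposition}
\begin{proof}
Fix a very ample divisor $P_0$. We must bound $h^0(P_0+jD)$ independently of $j$. Let
$P$ be a general effective divisor, sufficiently ample in terms of $P_0$ and
$K_\bV$. Choose a non-zero $h\in\KK[\bA_{\ell_0}]$ vanishing on the components of
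$\Delta_\bV$ not contained in $H$, and $\ell\ge\ell_0$, such that
$h\,H^0(P)\subset\bA_\ell$.

For $\Gamma\in|P_0+jD|$ and $0\le l\le j$ put
\[
W_l=h\cdot H^0\bigl(\OOO_\bV(P+lD)\otimes\mathcal J(\tfrac lj\Gamma)\bigr)\subset\KK(\bV).
\]
By Nadel vanishing and Castelnuovo--Mumford regularity, the sheaves in this formula
are globally generated. The multiplier ideals decrease with $l$. Therefore
$u(W_{l+1})+u(D)\ge u(W_l)$. Since $u(\varpi)=u(D)+A_{\bV,\Delta_\bV+\Sigma}(u)$, every
$f\in W_{l+1}$ satisfies
\[
u(f\varpi)\ge u(W_l)+A_{\bV,\Delta_\bV+\Sigma}(u).
\]
Suppose that the last term and $u(H)$ both vanish. Then $u$ is monomial along
components of $\Delta_\bV$ outside $H$, so $u(W_l)\ge u(h)>0$. By Lemma~\ref{runge},
if $W_l\subset\bA_{\ell'}$, then $W_{l+1}\subset\bA_{\ell''}$ for every $\ell''>\ell'$.
Hence $W_j\subset\bA_{\ell+1}$.

Fix a non-zero $h'\in H^0(P-P_0)$. The product of $hh'$ with the function defining
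$\Gamma$ lies in $W_j$. As $\Gamma$ is arbitrary,
$hh'H^0(P_0+jD)\subset\bA_{\ell+1}$. This is the required bound.
\end{proof}

\section{Proof of Theorem~\ref{main}: unbounded scale}\label{s-end}
\begin{case}\label{invariant}
We first introduce an invariant that will distinguish divisors over $X$. For a
divisorial valuation $p$ of $K'(V)$, non-negative on $\BBB$, put
\[
\nu(p)=\min_{f\in R_g}p(df|_V)=\min_{f\in R_g}p(dy\wedge df)-\tilde v(dy).
\]
Put $\nu=\nu(\tilde v)$. By the beginning of the proof of Proposition~\ref{coord},
$\nu=O(m)$. Each $f\in R_g$ restricts to $V$ as $f_0+t^\nu f'$ with $f_0\in O'$ and
$f'\in M(\nu)$. Choose $f$ so that $f'$ has non-constant residue, and let $x_0\in\bA$
be the limit of $f'$. We may assume that $x_0\in\bA_{\ell_0}$.

The function $x_0$ is not constant. By Proposition~\ref{CY} its poles are not all
contained in $\Sigma$. So $x_0$ has a pole along a component $\Delta_1$ of $\Delta$.
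\end{case}

\begin{lemma}\label{string}
There are an integer $e$ and divisorial valuations $w_j$ of $\KK(\bV)$, for $j\gg0$,
with value group $\frac1e\ZZ$, such that $e\,w_j(\varpi)=1-e$ and, for each non-zero
$f\in\KK(\bV)$,
\[
w_j(f)=\tfrac je\ord_{\Delta_1}(f)+O(1)\qquad\text{as }j\to\infty.
\]
\end{lemma}
\begin{proof}
In the notation of Corollary~\ref{canonical}, $K_\WW+\Delta\sim\NNN$. By
Proposition~\ref{CY}, the positive part of the relative $\sigma$-decomposition of
$\NNN$ is vertical \cite[Ch.~III,~V]{Naka}. It is a limit of movable divisors, so by
Zariski's lemma it is proportional to the special fiber. By
Corollary~\ref{canonical} it is zero. Therefore the MMP for $K_\WW+\Delta$ plus a small
ample divisor contracts exactly the components of $\NNN$. On the resulting model
$\WW'$ we have $\dv\varpi=-\Delta$, and $\Delta_1$ is not contracted.

Being proper over $\mathbf k[[t]]$, the divisor $\Delta_1$ meets the special fiber of
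$\WW'$. Localize at a generic point of this intersection. We get a surface germ on
which $K+\Delta$ is Cartier. All divisors over the closed point have log discrepancy
at least $1$, because $\varpi$ has no vertical poles on any model. By the
classification of plt surface pairs, the germ is regular and $\Delta=\Delta_1$ is a
regular curve on it.

Take the monomial valuation with weight $j$ on the equation of $\Delta_1$ and weight
$1$ on a transversal parameter. Its log discrepancy for the pair is $1$. For $j\gg0$
its value $e$ on $t$ does not depend on $j$. Divide it by $e$ and
use~\ref{orders}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
Choose $a_2,\dots,a_d\in\KK(\bV)$ such that
$\dlog x_0\wedge\dlog a_2\wedge\dots\wedge\dlog a_d$ has a pole along $\Delta_1$. Then
the function
\[
\varphi=(dx_0\wedge\dlog a_2\wedge\dots\wedge\dlog a_d)/\varpi
\]
has a pole along $\Delta_1$, so $w_j(\varphi)\to-\infty$. For each fixed $j$, lift
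$w_j$ to valuations $p_j$ by Lemma~\ref{lift}. We take $\ell$ with $\nu\le\ell m$ and
keep the value of $\varphi$.

Since $A\le1$, the chain \eqref{chain} becomes
\[
A\le A_X(e\,p_j|_X)\le e\,p_j(\omega)\le1-e+eA\le A.
\]
So all these inequalities are equalities. Hence $e\,p_j|_X=\ord_{E_j}$ for a prime
divisor $E_j$ computing $\mld(X\ni o)$. Moreover, by~\ref{orders}(i) the order at
$p_j$ of each eigenform on $X^\sharp$ equals its order at $\frac1e\ord_{E_j}$.
Therefore $\nu(p_j)$ is determined by $E_j$.

Since $p_j(M(\nu))$ is bounded from below, \ref{invariant} gives constants $C_j$,
independent of $i$, such that
\[
-C_j\le\nu(p_j)-\nu\le p_j(dx_0)\le w_j(\varphi)+w_j(\varpi).
\]
The right hand side tends to $-\infty$ with $j$. So we can choose
$j_0\ll j_1\ll\dots\ll j_k$ such that, for almost all $i$, the numbers
$\nu(p_{j_0}),\dots,\nu(p_{j_k})$ are distinct. Then $E_{j_0},\dots,E_{j_k}$ are
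$k+1$ different divisors computing $\mld(X\ni o)$. This contradicts
Assumption~\ref{sequence}.
\end{proof}

\end{document}
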